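\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\LL}{\mathbb L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sU}{\mathsf U}
\newcommand{\one}{\mathbf 1}
\newcommand{\bt}{\mathbf t}
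\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ev}{Ev}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\pp}{pp}

\title[A $K$-theoretic mirror theorem for multi-root stacks]{A $K$-theoretic mirror theorem for multi-root stacks without positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D=D_1+\dots+D_n$ be a simple normal crossing divisor in a smooth projective variety $X$. When every $D_i$ is nef, Tseng and You constructed an $I$-function on the cohomological Lagrangian cone of the multi-root stack $X_{D,\vec r}$. We prove a mirror theorem for $X_{D,\vec r}$ in permutation-equivariant quantum $K$-theory, with no condition on $D$ or $\vec r$. The $q$-hypergeometric $I$-function is built from the genus zero theories of $X$ and of the strata of $D$. It parametrizes the entire cone, including the insertions on which isotropy groups act nontrivially. The main step is a $K$-theoretic quantum Lefschetz theorem for an arbitrary smooth divisor in an orbifold.
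\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Givental's formalism encodes the genus zero Gromov--Witten invariants of a target in a cone, and a mirror theorem produces a hypergeometric series, the $I$-function, on that cone. Tseng and You \cite{TY}, extending the case of a smooth divisor \cite{FTY}, proved such a theorem in cohomology for multi-root stacks along nef divisors. We lift their theorem to quantum $K$-theory and remove its hypotheses.

Throughout, $X$ is a smooth complex projective variety, $D=D_1+\dots+D_n$ is a simple normal crossing divisor with each $D_i$ smooth, and $\vec r=(r_1,\dots,r_n)$ is any vector of positive integers. Let $\sigma_i$ be a section of $L_i=\sO_X(D_i)$ defining $D_i$. The multi-root stack $X_{D,\vec r}$ carries universal line bundles $M_i$ with sections $u_i$ such that
\[
M_i^{r_i}=L_i,\qquad u_i^{r_i}=\sigma_i .
\]
For $d\in\Z^n$, let $\one_{-d/r}$ be the unit of the sector of the inertia stack on which $M_i$ has age $-d_i/r_i$ modulo $1$. This sector is the substack $\{u_i=0 : r_i\nmid d_i\}$. We write $a\equiv b$ for $a-b\in\Z$, and $\N=\Z_{\ge0}$.

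Our result goes beyond \cite{TY} in three respects.
\begin{itemize}
\item It computes Euler characteristics of sheaves on the moduli of stable maps, together with the action of permutations of the markings.
\item The $D_i$ need not be nef, and the $r_i$ need not be coprime.
\item The $I$-function covers the whole cone, so it determines every genus zero descendant invariant.
\end{itemize}

\subsection{Mirror theorem}

For $T\subset\{1,\dots,n\}$ put $D_T=\bigcap_{i\in T}D_i$, with $D_\emptyset=X$. For $d\in\Z^n$ put $S(d)=\{i: d_i<0\}$. An \emph{input for the pair} is a family $\bt=(t_d)_{d\in\Z^n}$, with finitely many nonzero members, where $t_d$ is a Laurent polynomial input for the quantum $K$-theory of the variety $D_{S(d)}$. In Definition \ref{def:pairJ} we attach to $\bt$ a series $\cJ_d(\bt)$ on $D_{S(d)}$ for every $d$. These series are obtained by a triangular recursion from the big $J$-functions of the varieties $D_T$, and they do not depend on $\vec r$. Define
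\begin{multline}\label{eq:I}
I_{X_{D,\vec r}}(\bt)=\sum_{d\in\Z^n}\iota_*\Bigg(\cJ_d(\bt)
\prod_{i:\,d_i\ge0}\frac{\prod_{a=1}^{d_i}(1-q^aL_i^{-1})}{\prod_{0<a\le d_i/r_i,\ a\equiv d_i/r_i}(1-q^aM_i^{-1})}\\
\times\prod_{i:\,d_i<0}\ \prod_{\substack{d_i/r_i<a<0\\ a\equiv d_i/r_i}}(1-q^aM_i^{-1})\Bigg)\one_{-d/r}.
\end{multline}
Here $\iota$ is the inclusion into the sector of its locus $\{u_i=0: d_i<0\}$, and $\cJ_d(\bt)$ is pulled back to that locus. The cone $\cL_Y$ of the permutation-equivariant quantum $K$-theory of an orbifold $Y$ is defined in Section \ref{sec:prelim}.

\begin{thm}\label{thm:main}
Let $X$, $D$ and $\vec r$ be arbitrary as above.
\begin{enumerate}
\item For every input $\bt$, the series $I_{X_{D,\vec r}}(\bt)$ lies on $\cL_{X_{D,\vec r}}$.
\item The map $\bt\mapsto I_{X_{D,\vec r}}(\bt)$ is a bijection from the inputs supported in the box $-r_i^2<d_i\le0$ onto $\cL_{X_{D,\vec r}}$.
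\end{enumerate}
\end{thm}

The box has side $r_i^2$ because $K$-theory sees the characters of the isotropy groups as well as their elements.

For nef divisors there is a closed formula. Given a line bundle $N$ and $\nu\in\Q$, put
\begin{equation}\label{eq:poch}
(N)_\nu=\frac{\prod_{a\le\nu,\ a\equiv\nu}(1-q^aN^{-1})}{\prod_{a\le0,\ a\equiv\nu}(1-q^aN^{-1})},
\end{equation}
with common factors cancelled. Thus $(1)_k=(1-q)\cdots(1-q^k)$ for $k\in\N$, and $1/(1)_k=0$ for negative integers $k$.

\begin{cor}\label{cor:nef}
Suppose that the $D_i$ are nef. Let $J_X(t)=\sum_\beta J_{X,\beta}(t)Q^\beta$ be the $K$-theoretic big $J$-function of $X$. Choose $\vec a_1,\dots,\vec a_l\in\N^n$, with $l\ge0$, and variables $x_j$ with Adams operations $\Psi^kx_j=x_j^k$. Then
\[
\sum_{\beta}\sum_{k\in\N^l}J_{X,\beta}(t)Q^\beta\prod_{j=1}^l\frac{x_j^{k_j}}{(1)_{k_j}}\prod_{i=1}^n\frac{(L_i)_{D_i\cdot\beta}}{(M_i)_{d_i/r_i}}\,\one_{-d/r},
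\qquad d=(D_i\cdot\beta)_i-\sum_jk_j\vec a_j,
\]
lies on $\cL_{X_{D,\vec r}}$.
\end{cor}

Replacing each $1-q^aN^{-1}$ by $c_1(N)+az$ gives the non-extended and extended $I$-functions of \cite{TY}. The same replacement in our proof recovers their theorem; see Remark \ref{rmk:coh}. Without nefness, a termwise modification of $J_X$ is not enough; see Example \ref{ex:K3}. All results of this paper are in genus zero.

\subsection{Earlier work and method}

In cohomology, You \cite{You1,You2} removed nefness by degeneration. His $I$-functions are corrected by mirror maps coming from the divisors.

Quantum $K$-theory is due to Givental and Lee \cite{Lee}, and its permutation-equivariant form to Givental \cite{Giv}. He proved a toric mirror theorem in Part V of \cite{Giv}, and a quantum Lefschetz theorem for Euler-twisted theories of manifolds in Part XI. Orbifold targets are studied in \cite{TT,GW,ZZ}. The closest $K$-theoretic result is the quasimap mirror theorem of Zhang and Zhou \cite{ZZ}. It covers GIT quotients of affine varieties, hence the root stacks that have such a presentation, with insertions from the rigidified inertia stack. Theorem \ref{thm:main} needs no presentation of $X$.

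As in \cite{FTY,TY}, we realize a root stack as a hypersurface in a stacky $\mathbb P^1$-bundle. The hypersurface is not convex, so its theory is not an Euler-twisted theory. We replace the usual quantum Lefschetz theorem by Theorem \ref{thm:QL}, which applies to any smooth divisor $Z$ in an orbifold $Y$. It passes from $Y$ to $Z$ in degrees where $Z$ is nonnegative, and from $Z$ to $Y$ in degrees where $Z$ is negative.

Several ideas in the proof are borrowed. Localization on a deformation to the normal cone was used in cohomology by Fan and Lee \cite{FL} and by Iritani \cite{Iri}. Wang \cite{Wang} treated non-convex hypersurfaces with master spaces and graded series. The recursion for poles follows \cite[Part II]{Giv}, \cite{Bro} and \cite{CCIT15}. Proposition \ref{prop:twist} is an orbifold form of \cite[Part XI, Theorem 3]{Giv} and a $K$-theoretic form of a result of \cite{CCIT09}; we prove the version we need directly.

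\section{Preliminaries on orbifold quantum $K$-theory}\label{sec:prelim}

An \emph{orbifold} is a smooth Deligne--Mumford quotient stack $Y$ over $\C$ with projective coarse space. Generic isotropy is allowed. We write $K(Y)$ for the rational Grothendieck ring. On a Deligne--Mumford stack with projective coarse space, every line bundle $E$ is \emph{quasi-unipotent}: $(1-E^k)^l=0$ for some $k,l>0$.

\subsection{The loop space and the ground ring}

Let $\Bbbk$ be $\Q$ or a field of rational functions over $\Q$, with $\Psi^k\lambda=\lambda^k$ for each variable $\lambda$. For a sector $Y_g$ of the inertia stack $IY$, let $K(Y_g)_\theta$ be spanned by the bundles on which $g$ acts by $e^{2\pi i\theta}$. The loop space is the ring
\[
\cK(Y)=\bigoplus_{g}\bigoplus_{0\le\theta<1}K(Y_g)_\theta\otimes q^\theta\,\Bbbk(q).
\]
Partial fractions give $\cK=\cK_+\oplus\cK_-$, with projections $[\,\cdot\,]_\pm$. The subring $\cK_+$ consists of the functions regular at all roots of unity. The space $\cK_-$ consists of the functions that are regular away from the roots of unity and vanish at $q=\infty$. Let $\mathcal P(Y)\subset\cK_+$ be the subring of Laurent polynomials with rational coefficients.

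Let $\Gamma$ be a submonoid of an abelian group such that each element is a sum of nonzero elements in only finitely many ways. We say that $\gamma'$ is \emph{below} $\gamma$, and write $\gamma'<\gamma$, if $\gamma-\gamma'\in\Gamma\setminus0$. A \emph{ground ring} is a complete graded $\Q$-algebra $\Lambda=\prod_{\gamma\in\Gamma}\Lambda_\gamma$ with $\Lambda_0=\Q$ and Adams operations $\Psi^k:\Lambda_\gamma\to\Lambda_{k\gamma}$. It comes with an additive map $\beta\mapsto\bar\beta$, with finite fibres, from effective curve classes to $\Gamma$. It also comes with Novikov monomials $Q^\beta\in\Lambda_{\bar\beta}$, multiplicative in $\beta$, with $\Psi^kQ^\beta=Q^{k\beta}$. For substacks, finite covers and gerbes we use the pushed forward curve classes.

A \emph{series} is a sum $f=\sum f_\gamma$ with $f_\gamma\in\cK(Y)\otimes\Lambda_\gamma$, where $f_0$ is $1-q$ on the untwisted sector and zero elsewhere. It is \emph{ordinary} if it is defined over $\Q$ and every $[f_\gamma]_+$ is a Laurent polynomial. An \emph{input} is a sum $t=\sum_{\gamma\ne0}t_\gamma$ with $t_\gamma\in\cK_+\otimes\Lambda_\gamma$.

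\subsection{The cone}

Consider the stack of genus zero twisted stable maps to $Y$ of class $\beta$, with one \emph{root} marking $\Sigma_0$ and $k$ unordered markings $\Sigma_i$ \cite{AV,AGV}. It is a quotient stack \cite{AGOT} and has a virtual structure sheaf $\sO^\vir$ \cite{Lee,Qu}. The markings are gerbes without chosen sections, and they map to $IY$.

If $\Sigma_i$ has order $m$, we denote its conormal line by $\LL_i^{1/m}$. Thus $\LL_i$ is the cotangent line of the coarse curve. For $t\in\cK_+$, pull $t$ back to $\Sigma_i$ and substitute $\LL_i$ for $q$. The result $t(\LL_i)$ is defined by quasi-unipotence. It is $\mu_m$-invariant, so it descends from the gerbe.

Let $\ev:\Sigma_0\to IY$ be evaluation at the root followed by the inversion of $IY$. For a class $\xi$ on the moduli stack, put
\[
\Ev(\xi)=\ev_*\left(\frac{\xi\cdot\sO^\vir}{1-(q\LL_0)^{1/m}}\right)\in\cK_- .
\]
For $\phi\in\cK_+$, the quotient $(\phi(q)-\phi(\LL_0^{-1}))/(1-(q\LL_0)^{1/m})$ is regular at roots of unity. Hence
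\begin{equation}\label{eq:proj}
[\phi\cdot\Ev(\xi)]_-=\Ev\big(\phi(\LL_0^{-1})\,\xi\big).
\end{equation}

The big $J$-function of an input $t$ is
\[
J_Y(t)=1-q+t+V_Y(t),\qquad V_Y(t)=\sum_{k,\beta}Q^\beta\Ev\Big(\prod_{i=1}^kt(\LL_i)\Big).
\]
The product is the $k$-th external power, a permutation-equivariant class. On coefficients from $\Lambda$ and $\Bbbk$, a cycle of length $l$ has trace $\Psi^l$. For a variety this is Givental's definition \cite{Giv}. The part $\theta=0$ of the loop space corresponds to the rigidified inertia stack used in \cite{ZZ}.

The \emph{cone} $\cL_Y$ is the set of all $J_Y(t)$ with $t_\gamma\in\mathcal P(Y)\otimes\Lambda_\gamma$. The \emph{defect} of a series $f$ is
\[
\delta(f)=[f]_--V_Y([f]_+-f_0).
\]
An ordinary series lies on $\cL_Y$ exactly when its defect vanishes. By stability,
\begin{equation}\label{eq:triang}
V_Y(t)_\gamma\text{ depends only on the }t_{\gamma'}\text{ with }\gamma'<\gamma .
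\end{equation}
If $\delta(f)$ vanishes at all $\gamma'\le\gamma$, then $f$ agrees at these indices with a value of $J_Y$. So each statement below about points of cones has a truncated form, which we use without comment.

\subsection{Gluing}\label{sec:gluing}

A node of a rooted curve cuts off a \emph{tail} $T$, the side not containing the root. Let $\LL_T$ and $\LL'$ be the cotangent lines at the node on the tail and on the other side. The stack of twisted curves is smooth with normal crossing boundary. The branch given by a node of order $m$ has conormal line $(\LL'\LL_T)^{1/m}$ \cite{Ols}.

Stable maps with a chosen set of disjoint tails form a fibre product, over copies of the rigidified inertia stack, of the moduli of the tails and of the remaining curve, modulo permutations of the tails \cite[\S5]{AGV}. Virtual structure sheaves are compatible with this description \cite{Lee,Qu}. Base change and the K\"unneth formula give the usual \emph{gluing rule}. Suppose that each chosen tail carries a class $\xi(\LL')$. Then summing over all choices of tails has the same effect as adding
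\[
\sum Q^\beta\ev_*\big(\xi(q)\cdot\sO^\vir\big)
\]
to the input of the remaining curve, the sum being over the moduli stacks of tails.

\subsection{Degree functions}

A \emph{degree function} for a line bundle $N$ on $Y$ is an additive map $\nu:\Gamma\to\Q$, with bounded denominators, such that $\nu(\bar\beta)=N\cdot\beta$. A series or input $f$ is \emph{adapted} to $(N,\nu)$ if $f_\gamma$ is supported on sectors where $N$ has age $\equiv-\nu(\gamma)$. The degree of a line bundle on a twisted curve is congruent to the sum of its ages at the markings. Hence $J_Y(t)$ is adapted whenever $t$ is. In a coefficient of index $\gamma$ we abbreviate $\nu(\gamma)$ to $\nu$.

\begin{conv}\label{conv}
Suppose that a section of $N$ cuts out a smooth divisor $Z\subset Y$. Let $\nu<0$, and let $g\in\cK(Z)$ be supported on sectors where $N$ has age $\equiv-\nu$. We regard $g/(N)_\nu$ as an element of $\cK(Y)$, as follows. If $\nu\notin\Z$, these sectors of $Z$ are sectors of $Y$. If $\nu\in\Z$, they are divisors in sectors of $Y$, and we read the factor $1-N^{-1}$ of $1/(N)_\nu$ as push-forward from $IZ$ to $IY$. When $g$ is restricted from $Y$, this is the usual product.
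\end{conv}

\section{Hypergeometric modifications}

A \emph{twisting datum} is a finite list of quadruples $(N_j,\nu_j,\epsilon_j,\lambda_j)$. Here $N_j$ is a line bundle with degree function $\nu_j$, $\epsilon_j=\pm1$, and $\lambda_j$ is a positive power of a variable of $\Bbbk$. Let $\pi$ be the universal curve and $\cN_j$ the pull-back of $N_j$ to it. With $\Sym_\lambda=\sum_k\lambda^k\Sym^k$, put
\[
\Theta=\prod_j\Sym_{\lambda_j}\big((R\pi_*\cN_j(-\Sigma_0))^\vee\big)^{\epsilon_j},
\qquad
H_\gamma(q)=\prod_j(N_j/\lambda_j)_{\nu_j(\gamma)}^{-\epsilon_j}.
\]
The class $\Theta$ is rational in the $\lambda_j$, by the splitting principle and quasi-unipotence. Multiplying $\sO^\vir$ by $\Theta$ defines $V^\Theta$, $J^\Theta$ and $\delta^\Theta$. The function $H_\gamma$ is a unit of $\cK_+$ on the relevant sectors. Write $Hf=\sum H_\gamma f_\gamma$.

\begin{prop}\label{prop:twist}
Let $f$ be a series adapted to every $(N_j,\nu_j)$. Then $\delta(f)$ vanishes below $\gamma$ if and only if $\delta^\Theta(Hf)$ does. In that case
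\[
\delta^\Theta(Hf)_\gamma=[H_\gamma\,\delta(f)_\gamma]_-.
\]
\end{prop}

\begin{proof}
\emph{Step 1: a formula of Mumford type.} Label each marking by the index $\gamma_i\neq0$ of its input, and each component by the image in $\Gamma$ of its class. Fix the total label $\gamma$. Let $\mathfrak P$ be the smooth Artin stack of such stable labelled twisted curves, with bounded isotropy orders, together with line bundles $\cN_j$ having the degrees and ages prescribed by the $\nu_j$. Let $\jmath:\Delta\to\mathfrak P$ be the stack of curves with a chosen node. On $\Delta$, let $\gamma_T$ be the total label of the tail, and put $e=1-(\LL'\LL_T)^{1/m}$.

In this proof, $\sum_{u<a\le v}$ means $-\sum_{v<a\le u}$ when $v<u$. For one pair $(N,\nu)$ of the datum put
\[
s_\gamma(q)=\sum_{0<a\le\nu(\gamma),\ a\equiv\nu(\gamma)}q^aN^{-1},
\]
so that $\Sym_\lambda s_\gamma=1/(N/\lambda)_{\nu(\gamma)}$. We claim that on $\mathfrak P$
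\begin{equation}\label{eq:mumford}
(R\pi_*\cN(-\Sigma_0))^\vee=s_\gamma(\LL_0^{-1})-\sum_is_{\gamma_i}(\LL_i)
+\jmath_*\frac{s_{\gamma_T}(\LL_T^{-1})-s_{\gamma_T}(\LL')}{e}.
\end{equation}
Divisions by $e$ are performed formally, treating the line bundles as variables.

Let $\Sigma$ be a marking of order $m$ on a genus zero curve, with cotangent line $\LL$. Let $E$ be $\sO(k\Sigma)$ up to a pull-back from the base. Filtering by the order of vanishing and using $R\pi_*\sO(-\Sigma)=0$ gives
\begin{equation}\label{eq:jets}
R\pi_*E=E|_\Sigma\sum_{-1<i\le k,\ m\mid k-i}\LL^{i/m}.
\end{equation}

We now move all the degree of $\cN$ to the root. First twist $\cN$ by $\sum m_i\nu(\gamma_i)\Sigma_i$. This kills the ages at these markings and adds $\sum s_{\gamma_i}(\LL_i)^\vee$ to $R\pi_*$.

By stability, nested tails have strictly increasing labels. So the tails with a given label and a given order $m$ at the node are disjoint. They form a Cartier divisor $\mathcal T$ in the universal curve. We twist by $c\mathcal T$, where $c=m\nu(\gamma_T)$, treating the labels in an order that refines $<$.

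When the turn of a tail $T$ comes, the current bundle $\cN'$ has age zero at the markings of $T$. It has degree $\nu(\gamma_T)$ on the component of $T$ containing the node $\Sigma$, and degree zero on the other components of $T$. Hence $c\in\Z$, and $\cN'|_T$ is $\sO_T(c\Sigma)$ up to a pull-back. Its fibre at the node is still $N$. Put $\alpha=(\LL')^{-1/m}$ and $\omega=\LL_T^{1/m}$. The bundle $\sO(\mathcal T)|_T$ is $\sO_T(-\Sigma)$ up to a pull-back, with fibre $\alpha$ at the node. By \eqref{eq:jets}, the twist adds $\jmath_*\eta$ to $R\pi_*$, where
\[
\eta=N\sum_{0<b\le c}\ \sum_{\substack{-1<i\le c-b\\ m\mid c-b-i}}\alpha^b\omega^i
=N\sum_{0<l\le c,\ m\mid c-l}\frac{\alpha^l-\omega^l}{1-\omega/\alpha}.
\]
By duality for $\jmath$, we have
\[
(\jmath_*\eta)^\vee=-\jmath_*(\eta^\vee\alpha/\omega)=\jmath_*\frac{s_{\gamma_T}(\LL')-s_{\gamma_T}(\LL_T^{-1})}{e}.
\]
After all the twists the bundle is $\sO(m_0\nu(\gamma)\Sigma_0)$ up to a pull-back. By \eqref{eq:jets}, its twist by $-\Sigma_0$ has direct image $s_\gamma(\LL_0^{-1})^\vee$. This proves \eqref{eq:mumford}.

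\emph{Step 2: exponentiation.} Let $\jmath_k:\Delta_k\to\mathfrak P$ be the stack of curves with a chosen set of $k$ nodes. For a class $\phi$ on $\Delta$ put $\Nm(\phi)=\sum_{k\ge0}\jmath_{k*}\phi^{\boxtimes k}$. The fibre product $\Delta_k\times_{\mathfrak P}\Delta_l$ decomposes according to the set of common nodes, and each common node contributes its normal line to the excess bundle. The excess intersection formula gives
\begin{equation}\label{eq:Nm}
\Nm(\phi)\Nm(\phi')=\Nm(\phi+\phi'+e\phi\phi').
\end{equation}
For an integer combination $\zeta$ of line bundles on $\Delta$ we have
\begin{equation}\label{eq:exp}
\Sym_\lambda(\jmath_*\zeta)=\Nm\left(\frac{\Sym_\lambda(e\zeta)-1}{e}\right).
\end{equation}
Indeed, by \eqref{eq:Nm} both sides are multiplicative, so we may take $\zeta$ to be a line bundle on a component of $\Delta$. Locally $\jmath_*\zeta=\bigoplus\sO/(z_i)$, where the $z_i$ define branches of the boundary. Its symmetric algebra is $\sO[x_i]/(z_ix_i)$. This is a complete intersection, so it also computes the derived symmetric powers. Sorting monomials by the set of variables that occur gives $\Nm(\lambda\zeta/(1-\lambda\zeta))$, which is the right side of \eqref{eq:exp}.

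Combining \eqref{eq:mumford}, \eqref{eq:Nm} and \eqref{eq:exp}, we get
\begin{equation}\label{eq:Theta}
\Theta=H_\gamma(\LL_0^{-1})\prod_iH_{\gamma_i}(\LL_i)^{-1}\cdot\Nm(\phi),\qquad
\phi=\frac{H_{\gamma_T}(\LL_T^{-1})H_{\gamma_T}(\LL')^{-1}-1}{e}.
\end{equation}
This is an identity of power series in the variables. On the moduli of stable maps both sides, multiplied by $\sO^\vir$, are rational. So the identity holds there over $\Bbbk$.

\emph{Step 3: summation over trees.} Let $F=J^\Theta(\tau)$ with $\tau$ adapted, and put $\xi=\Nm(\phi)\prod_i(H^{-1}\tau)(\LL_i)$. By \eqref{eq:proj} and \eqref{eq:Theta},
\[
[H^{-1}F]_-=[H^{-1}V^\Theta(\tau)]_-=\sum Q^\beta\Ev(\xi).
\]
In each term of $\Nm(\phi)$, cut the curve at the chosen nodes nearest to the root. The other chosen nodes reassemble into $\Nm(\phi)$ on each tail, so each tail carries $\phi\,\xi$. By the gluing rule, the tails add to the input $H^{-1}\tau$ the series
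\[
\sum Q^\beta\Big(H(q)^{-1}\Ev\big(H(\LL_0^{-1})\xi\big)-\Ev(\xi)\Big)=[H^{-1}V^\Theta(\tau)]_+ .
\]
The total input is $[H^{-1}F]_+-(1-q)$. Thus $\delta(H^{-1}F)=0$.

Now take $\tau=[Hf]_+-f_0$, so that $Hf-F=\delta^\Theta(Hf)$. Suppose that this vanishes below $\gamma$. Then $f$ and $H^{-1}F$ agree below $\gamma$. By \eqref{eq:triang}, $\delta(f)$ vanishes below $\gamma$, and $\delta(f)_\gamma=[H_\gamma^{-1}\delta^\Theta(Hf)_\gamma]_-$. Multiplication by $H_\gamma$ is invertible on $\cK/\cK_+\cong\cK_-$. The proposition follows by induction on $\gamma$.
\end{proof}

\begin{rmk}\label{rmk:spec}
We will use data in which an auxiliary variable $\mu$ does not occur in $\Theta$. This happens if its line bundles are trivial, or if they come in pairs with opposite signs and possibly different degree functions. If moreover $f$ is independent of $\mu$ and every $H_\gamma$ is polynomial in $\mu$, we may specialize $\mu$ to $1$ or to $\lambda^{-1}$. These substitutions commute with $[\,\cdot\,]_\pm$ and with the Adams operations. So the implication from $\delta(f)$ to $\delta^\Theta(Hf)$, and the formula for $\delta^\Theta(Hf)_\gamma$, survive the specialization.
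\end{rmk}

\section{Quantum Lefschetz without positivity}

\subsection{Two master spaces}

Let $N$ be a line bundle on an orbifold $Y$, with degree function $\nu$. Let $P\to Y$ be the $\mathbb P^1$-bundle compactifying $N$, with the fibrewise $\C^*$-action. Let $A$ and $B$ be the equations of its zero and infinity sections. They are invariant sections of equivariant line bundles $\sA$ and $\sB$ with $\sA=\sB N/\lambda$, where $K_{\C^*}(\mathrm{pt})=\Q[\lambda^{\pm1}]$. The fixed loci are $F_0=\{A=0\}$ and $F_\infty=\{B=0\}$.

If a section $\sigma$ of $N$ cuts out a smooth divisor $Z$, we also consider
\[
W=\mathrm{Bl}_{Z\times0}(Y\times\mathbb A^1)=\{\sigma B=vA\}\subset P\times\mathbb A^1_v .
\]
The action extends by scaling $v$. The exceptional divisor is $P|_Z$, with line bundle $\sU=N\sA^{-1}$. The fixed loci are $F_0=\{A=v=0\}\cong Z$ and $F_\infty=\{B=0\}\cong Y$. We have
\[
(\sA,\sB,\sU)|_{F_0}=(N/\lambda,\,1,\,\lambda),\qquad(\sA,\sB,\sU)|_{F_\infty}=(1,\,\lambda/N,\,N).
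\]
The normal bundles are $\sA\oplus\sU$ at $F_0$ and $\sB$ at $F_\infty$. Since $W$ is proper over $\mathbb A^1$, its evaluation maps are proper. So for a Laurent polynomial input, $J_W$ is defined as an expansion at $q=0$ with coefficients in $K_{\C^*}(IW)$, without localization.

Choose $\ell$ divisible by the denominators of $\nu$ and by the orders of the isotropy groups. For $(\gamma,b)\in\Gamma\times\frac1\ell\Z$ put
\[
a=b+\nu(\gamma).
\]
Let $\Gamma'$ be generated by the pairs with $a\ge0$ or $b\ge0$. It has the required finiteness property, because $b$ is bounded below on the generators with given $\gamma$, and $b\ge0$ when $\gamma=0$. Put $\Lambda'_{\gamma,b}=\Lambda_\gamma y^b$, where $\Psi^ky^b=y^{kb}$ and $y$ records the degree of $\sB$. Every curve degenerates to a union of fibres and of curves in the fixed loci, so this is a ground ring for $P$ and $W$. The functions $a$, $b$ and $-b$ are degree functions for $\sA$, $\sB$ and $\sU$.

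A \emph{series on the pair} $(Y,Z)$ is an ordinary series $g$ adapted to $(N,\nu)$, except that $g_\gamma$ is a class on $IY$ if $\nu(\gamma)\ge0$ and on $IZ$ if $\nu(\gamma)<0$. By Convention \ref{conv} it gives two ordinary series
\begin{equation}\label{eq:fh}
f=\sum g_\gamma/(N)_\nu\quad\text{on }Y,\qquad h=\sum g_\gamma|_Z\quad\text{on }Z .
\end{equation}
For any ordinary adapted series $f$ on $Y$, and any series $g$ on the pair, define
\begin{equation}\label{eq:IPW}
I^P_{\gamma,b}=\frac{f_\gamma\,y^b}{(\sA)_a(\sB)_b},\qquad
I^W_{\gamma,b}=\frac{g_\gamma\,y^b}{(\sA)_a(\sB)_b(\sU)_{-b}} .
\end{equation}
Both are placed on the sectors where $\sA$ and $\sB$ have ages $\equiv-a$ and $\equiv-b$. If $\nu$ is a negative integer, then $a<0$ or $b>0$. In $I^W$ we then apply Convention \ref{conv} to the divisor $\{A=0\}$ if $a<0$, and to the exceptional divisor otherwise. Both divisors map to $Z$.

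The restriction to $F_0$ vanishes unless $b\in\N$, and the restriction to $F_\infty$ vanishes unless $a\in\N$. In those cases
\begin{equation}\label{eq:restr}
\begin{aligned}
I^W_{\gamma,b}|_{F_0}&=h_\gamma\,\frac{y^b}{(1)_b}\cdot\frac1{(N/\lambda)_{\nu+b}}\cdot\frac1{(\lambda)_{-b}},\\
I^W_{\gamma,b}|_{F_\infty}&=f_\gamma\,\frac{y^{a-\nu}}{(1)_a}\cdot\frac1{(\lambda/N)_{a-\nu}}\cdot\frac{(N)_\nu}{(N)_{\nu-a}} .
\end{aligned}
\end{equation}
The last factor in each line is a Laurent polynomial. For $I^P$, omit these two factors and replace $h$ by $f$.

\subsection{Localization}

Let $\cW$ be $P$ or $W$, and let $I$ be the corresponding series. Let $\delta_0$ and $\delta_\infty$ be the defects of $I|_{F_0}$ and $I|_{F_\infty}$ in the theories twisted by $(N,a,+,\lambda)$ and $(N^{-1},b,+,\lambda^{-1})$ respectively. In the second case we regard $\lambda^{-1}$ as the variable.

\begin{lemma}\label{lem:loc}
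There is a Laurent polynomial input $t$ with coefficients in $K_{\C^*}(I\cW)$ with the following property. If $\delta_0$ and $\delta_\infty$ vanish below $(\gamma,b)$, then
\[
(I-J_\cW(t))_{\gamma,b}\big|_{F_*}=(\delta_*)_{\gamma,b},\qquad *=0,\infty .
\]
In particular, the Taylor coefficients at $q=0$ of the pair $(\delta_0,\delta_\infty)_{\gamma,b}$ are then restrictions of classes in $K_{\C^*}(I\cW)\otimes\Lambda'_{\gamma,b}$. They are therefore Laurent polynomials in $\lambda$.
\end{lemma}

\begin{proof}
We write the proof for $W$. For $P$, put $Z=Y$ and omit $\sU$.

Each coefficient of $I$ is a fraction over $K_{\C^*}(IW)$ whose denominator has invertible constant and leading coefficients. Euclidean division writes it uniquely as a Laurent polynomial plus a function regular at $0$ and vanishing at $\infty$. Let $1-q+t$ be the Laurent polynomial part of $I$, and put $J=J_W(t)$.

\emph{Step 1: vertices.} We use virtual localization \cite{KS}. After passing to a cover of $\C^*$, it expresses $\sO^\vir$ as the sum of the virtual structure sheaves of the fixed components, divided by the Euler classes of their virtual normal bundles. The Euler class of a line $E$ is $1-E^{-1}$. Restricting to $IF_*$ multiplies by the Euler class of its normal bundle. This amounts to replacing $\chi(C,T_W)$ by $\chi(C,T_W(-\Sigma_0))$ in the virtual normal bundle. The latter class is additive when a tail is cut off and rooted at its node.

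A component of a fixed map that is not mapped into a fixed locus is an \emph{edge}. It covers a fibre of $P|_Z\to Z$ and has special points only at its two ends. Let $\mathcal E_*$ be the contribution to $J|_{F_*}$ of the maps whose root lies on an edge. In any other fixed map with root over $F_*$, the root lies on a stable map to $F_*$, to which tails beginning with an edge are attached. Each attaching node contributes $1/(1-(\LL'\LL_T)^{1/m})$. The gluing rule gives
\begin{equation}\label{eq:vertex}
J|_{F_*}=1-q+t|_{F_*}+\mathcal E_*+V_{F_*}^\Theta(t|_{F_*}+\mathcal E_*).
\end{equation}
The trivial summand $\sU|_{F_0}$ of the normal bundle does not contribute to $\Theta$.

\emph{Step 2: edges.} Consider edges of degree $c>0$ with root over $F_0$, of order $m$. Write $\sA,\sU$ for the fibres at the root, and $\sB',\sU'$ for the fibres at the far end. An edge is a quotient $[\mathbb P^1/\mu_m]$. It is determined by the image of its root in $IZ$, the line $\LL_0^{1/m}$, and the leading coefficient of $A$, which is an isomorphism $\LL_0^c\cong\sA^{-1}$. So over the stack of edges, $\ev$ is the gerbe of $mc$-th roots of $\sA^{-1}$ on the sectors where $\sA$ has age $\equiv-c$. The far end evaluates to the same point of $IZ$, and its cotangent line is $\LL_0^{-1}$.

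Expanding the geometric series and taking $\mu_{mc}$-invariants gives
\[
\Ev\big(\psi(\LL_0^{-1})\big)=\pp_c(\psi):=\frac{\bar\psi}{1-q^c\sA^{-1}},
\]
where $\bar\psi$ is the representative of $\psi$ modulo $1-q^c\sA^{-1}$ with exponents in $[0,c)$.

Put $q=\LL_0^{-1}$. The pull-back of $T_Z$, twisted by $-\Sigma_0$, has no cohomology on the edge. The vertical tangent bundle is $\sA+\sB-\sO$. The moving weights of the duals of $H^0(\sA(-\Sigma_0))$ and $H^0(\sB(-\Sigma_0))$ are the $q^i$, $i\in\Z$, with $-c<i<0$ and $0<i\le c$ respectively. The dual of $H^1(\sU(-\Sigma_0))$ has weights $q^s\sU^{-1}$, where $-c<s\le0$ and $s$ is congruent to the age $\vartheta$ of $\sU$ at $\Sigma_0$. So the edge contributes
\[
\kappa_c=\frac{\prod_{-c<s\le0,\ s\equiv\vartheta}(1-q^s\sU^{-1})}{\prod_{i\in\Z\setminus0,\ -c<i\le c}(1-q^i)} .
\]
The far end is an unmarked point, a marking, or a node. These contribute $1-q$, $t|_{F_\infty}$, and the last two terms of \eqref{eq:vertex}. Hence
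\begin{equation}\label{eq:edge}
\mathcal E_0=\mathcal R_0(J|_{F_\infty}),\qquad\mathcal R_0(\psi):=\sum_{c>0}y^c\pp_c(\kappa_c\,\psi|_Z).
\end{equation}

Exchanging $\sA$ and $\sB$ gives $\mathcal E_\infty=\mathcal R_\infty(J|_{F_0})$, with one change. Now $\sU=N$ and $\vartheta\equiv-c$. For $c\in\Z$ the weight with $s=0$ is not moving, and $\ev$ factors through the divisor $IZ\subset IY$. So the factor $1-N^{-1}$ of $\kappa_c$ is read as push-forward, as in Convention \ref{conv}.

\emph{Step 3: the poles of $I$.} Apart from $0$, $\infty$ and roots of unity, the poles of $I_{\gamma,b}|_{F_0}$ come from the factors $1-q^c\sA^{-1}$ with $c>0$ and $a-c\in\N$. By quasi-unipotence, these factors are coprime to each other and to the cyclotomic polynomials over $\Q(\lambda)$. These values of $c$ are also the only ones for which $I_{\gamma,b-c}|_{F_\infty}$ can be nonzero. On the sectors in question $b\in\Z$. Modulo $1-q^c\sA^{-1}$ we have $\sB'=q^{-c}$ and $\sU'=q^c\sU$, and therefore
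\begin{gather*}
\frac{1-q^c\sA^{-1}}{(\sA)_a}=\frac1{(1)_{a-c}}\prod_{-c<i<0}\frac1{1-q^i},\qquad
\frac1{(1)_b}=\frac1{(\sB')_{b-c}}\prod_{0<i\le c}\frac1{1-q^i},\\
\frac1{(\sU)_{-b}}=\frac1{(\sU')_{c-b}}\prod_{-c<s\le0,\ s\equiv-b}(1-q^s\sU^{-1}).
\end{gather*}
Both sides of the second identity vanish if $b<0$. Multiplying the three identities shows that the sum of the principal parts of $I|_{F_0}$ at these poles is $\mathcal R_0(I|_{F_\infty})$.

The same computation applies at $F_\infty$, with $(\sA,a)$ and $(\sB,b)$ exchanged in the first two identities. There $b\ge c>0$. So for $c\in\Z$ both sides of the third identity contain the factor $1-N^{-1}$, and on both sides it pushes forward a multiple of $h_\gamma$.

\emph{Step 4: comparison.} By induction, $I$ and $J$ have the same restrictions below $(\gamma,b)$. At $(\gamma,b)$ their Laurent polynomial parts agree by the choice of $t$. Their principal parts away from the roots of unity agree by Steps 2 and 3, since $\mathcal R_*$ raises the index. By \eqref{eq:vertex} and \eqref{eq:triang}, their $\cK_-$-parts differ by $(\delta_*)_{\gamma,b}$.
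\end{proof}

The first consequence is the string flow, which for manifolds is due to Givental \cite{Giv}.

\begin{lemma}\label{lem:string}
If $f\in\cL_Y$, then $f\cdot\sum_{b\in\N}y^b/(1)_b$ lies on $\cL_Y$ over $\Lambda[\![y]\!]$.
\end{lemma}

\begin{proof}
Take $N=\sO$, $\nu=0$ and $\cW=P$. The twistings are trivial, and
\[
I^P|_{F_0}=f\cdot\sum_{b\in\N}\frac{y^b}{(1)_b\prod_{i=1}^b(1-q^i\lambda)} .
\]
The Laurent coefficients of the $y^b$-term at roots of unity are rational in $\lambda$, regular at $\lambda=0$, and $O(\lambda^{-b})$ at $\lambda=\infty$. Both $[\,\cdot\,]_-$ and $[\,\cdot\,]_+(\LL_i)$ depend linearly on finitely many such coefficients. Products and Adams operations respect these bounds. So $(\delta_0)_{\gamma,b}$ is regular at $\lambda=0$ and is $O(\lambda^{-b})$ at $\lambda=\infty$.

For $b=0$ both defects vanish by hypothesis. Let $b>0$, and assume that they vanish below $(\gamma,b)$. By Lemma \ref{lem:loc}, the Taylor coefficients of $(\delta_0)_{\gamma,b}$ are Laurent polynomials in $\lambda$. The bounds force them to vanish. By symmetry $(\delta_\infty)_{\gamma,b}=0$. Thus $\delta_0=0$, and we set $\lambda=0$.
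\end{proof}

By \eqref{eq:restr}, $I^W|_{F_0}$ is obtained from $h$ in two steps. First multiply by $\sum y^b/(1)_b$. Then apply the modification with datum
\begin{equation}\label{eq:data0}
(N,\nu+b,+,\lambda),\quad(\sO,-b,+,\mu),\qquad\text{at }\mu=\lambda^{-1}.
\end{equation}
In the same way $I^W|_{F_\infty}$ is obtained from $f$, with $(\gamma,a)\in\Gamma\times\N$ as the index, and with datum
\begin{equation}\label{eq:datainf}
(N^{-1},a-\nu,+,\lambda^{-1}),\quad(N,\nu-a,+,\mu),\quad(N,\nu,-,\mu),\qquad\text{at }\mu=1 .
\end{equation}
For $I^P$, omit the entries containing $\mu$. The curve classes of $F_0$ have $b=0$, and those of $F_\infty$ have $a=0$. So $\delta_0$ is supported on $b\in\N$, and $\delta_\infty$ on $a\in\N$.

\begin{prop}\label{prop:P}
If $f\in\cL_Y$ is adapted to $(N,\nu)$, then $I^P|_{\lambda=1}\in\cL_P$.
\end{prop}

\begin{proof}
Lemma \ref{lem:string} and Proposition \ref{prop:twist} give $\delta_0=\delta_\infty=0$. By Lemma \ref{lem:loc}, $I^P$ and $J_P(t)$ have the same restrictions to the fixed loci. Restriction is injective on $K_{\C^*}(IP)$ by the projective bundle formula. So $I^P=J_P(t)$, and we forget the action.
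\end{proof}

\subsection{Divisors}

\begin{thm}\label{thm:QL}
Let $Z$ be any smooth divisor in an orbifold $Y$, and let $\nu$ be a degree function for $N=\sO(Z)$. Let $g$ be a series on the pair, with $f$ and $h$ as in \eqref{eq:fh}. Suppose that $\delta(f)$ and $\delta(h)$ vanish below $\gamma$.
\begin{enumerate}
\item If $\nu(\gamma)\ge0$ and $\delta(f)_\gamma=0$, then $\delta(h)_\gamma=0$.
\item If $\nu(\gamma)<0$ and $\delta(h)_\gamma=0$, then $\delta(f)_\gamma=0$.
\end{enumerate}
\end{thm}

\begin{proof}
We apply Lemma \ref{lem:string}, Proposition \ref{prop:twist} and Remark \ref{rmk:spec} to \eqref{eq:data0} and \eqref{eq:datainf}. They show that the defects $\delta_0$ and $\delta_\infty$ of $I^W$ vanish at every $(\gamma',b)$ with $\gamma'<\gamma$.

(1) Put $\varepsilon=\delta(h)_\gamma$. The same results show that $\delta_\infty$ vanishes at every $(\gamma,b)$, and that
\begin{equation}\label{eq:rigid}
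(\delta_0)_{\gamma,0}=\big[\varepsilon/(N/\lambda)_\nu\big]_- .
\end{equation}
Also $\delta_0$ vanishes for $b<0$. So Lemma \ref{lem:loc} applies at $(\gamma,0)$.

Suppose that $\nu>0$. Then $(N/\lambda)_\nu$ is a nonempty product of factors $1-\lambda q^sN^{-1}$. Modulo the denominator of $\varepsilon$, each $q^sN^{-1}$ is a quasi-unipotent unit. Hence \eqref{eq:rigid} is rational in $\lambda$, equals $\varepsilon$ at $\lambda=0$, and vanishes at $\lambda=\infty$. Its Taylor coefficients in $q$ are Laurent polynomials in $\lambda$, so they are zero. Thus $\varepsilon=0$.

Suppose that $\nu=0$. Then $N$ has age zero on the sectors that support $\varepsilon$. Over them, the inertia stack of the exceptional divisor is a $\mathbb P^1$-bundle. Its equivariant $K$-theory is generated over that of the base by $1$ and $\sA^{-1}$. So the restrictions of any class to its two sections are congruent modulo $1-\lambda N^{-1}$. By Lemma \ref{lem:loc}, the Taylor coefficients of $\varepsilon$ are divisible by $1-\lambda N^{-1}$ as Laurent polynomials in $\lambda$. They are independent of $\lambda$, so they vanish.

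(2) Put $\varepsilon=\delta(f)_\gamma$. Now $\delta_0$ vanishes at every $(\gamma,b)$, and $\delta_\infty$ vanishes for $a<0$. So Lemma \ref{lem:loc} applies at $a=0$, $b=-\nu$. There $\delta_\infty$ equals $y^{-\nu}[\varepsilon/(\lambda/N)_{-\nu}]_-$. Since $-\nu>0$, the argument used for $\nu>0$ applies with $\lambda^{-1}$ in place of $\lambda$.
\end{proof}

\section{A mirror theorem for multi-root stacks}

\subsection{Root stacks as cyclic covers of a gerbe}

Let $\cG\to X$ be the gerbe of tuples of line bundles $M_i$ with $M_i^{r_i}\cong L_i$. By definition, $X_{D,\vec r}$ is the substack $\{u_i^{r_i}=\sigma_i\}$ of the total space of $\bigoplus M_i$ over $\cG$. We treat the gerbe and the cyclic covers separately. Assume for now that $\Gamma$ carries integer-valued degree functions $d=(d_1,\dots,d_n)$ for the $L_i$.

For an ordinary series $f$ on $D_T$, define $\widetilde f=\sum f_\gamma\one_{-d(\gamma)/r}$ on $\cG_T=\cG|_{D_T}$, using the same notation for sectors as before. The next lemma is the $K$-theoretic form of a comparison in \cite{AJT}.

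\begin{lemma}\label{lem:gerbe}
We have $\delta(\widetilde f)_\gamma=\delta(f)_\gamma\one_{-d(\gamma)/r}$.
\end{lemma}

\begin{proof}
Fix the curve class and the labels of the markings. They determine the ages at all markings, including the root. Let $\mathfrak Q$ be the stack of genus zero marked prestable curves with $n$ line bundles of the given total degrees. Let $\mathfrak Q'$ be the stack of twisted curves with roots of these bundles, having the given ages and with faithful isotropy action. The moduli of maps to $\cG_T$ is the base change along $\mathfrak Q'\to\mathfrak Q$ of the moduli of maps to $D_T$.

Let $\mathfrak Q''\to\mathfrak Q$ be the gerbe of roots of the fibres at the root marking. Consider the natural map $p:\Sigma_0\to\mathfrak Q''$ from the root marking over $\mathfrak Q'$. It is proper and quasi-finite \cite{AV}. Both stacks are smooth of the same dimension, so $p$ is flat.

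On a smooth rational twisted curve, the roots with prescribed ages exist and are unique, with automorphism group $\prod\mu_{r_i}$. So over the dense locus of smooth curves, $p$ is a $\mu_m$-gerbe, and $\mu_m$ acts faithfully on $\LL_0^{1/m}$. By normality, $p_*\sO=\sO$. For $m\nmid k$ the sheaf $p_*\LL_0^{k/m}$ is torsion free and generically zero, hence zero. There are no higher direct images, and $p_*$ commutes with base change.

The tangent bundle of $\cG_T$ is pulled back from $D_T$, so the virtual structure sheaf is the flat pull-back of that for $D_T$. The insertions and $\LL_0$ are also pulled back. The projection formula now identifies $V_{\cG_T}$ at $[\widetilde f]_+-f_0$ with the lift of $V_{D_T}$ at $[f]_+-f_0$.
\end{proof}

Next let $Y$ be an orbifold with a line bundle $M$, such that isotropy groups act trivially on $L=M^r$. Let $d$ be an integer-valued degree function for $L$. Let a section $\sigma$ of $L$ cut out a smooth divisor $Z$. The cyclic cover $Y'=\{u^r=\sigma\}$ contains $Z$ as the divisor $\{u=0\}$. A series $g$ on $(Y,Z)$ that is adapted to $(M,d/r)$ gives three series
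\[
f=\sum\frac{g_\gamma}{(L)_d}\ \text{ on }Y,\qquad
f'=\sum\frac{g_\gamma}{(M)_{d/r}}\ \text{ on }Y',\qquad
h=\sum g_\gamma|_Z\ \text{ on }Z .
\]

\begin{prop}\label{prop:cover}
Suppose that the defects of $f$, $f'$ and $h$ vanish below $\gamma$. Suppose also that $\delta(f)_\gamma=0$ if $d(\gamma)\ge0$, and that $\delta(h)_\gamma=0$ if $d(\gamma)<0$. Then all three defects vanish at $\gamma$.
\end{prop}

\begin{proof}
If $d(\gamma)<0$, apply Theorem \ref{thm:QL}(2) to $(Y,Z)$ and to $(Y',Z)$. If $d(\gamma)\ge0$, Theorem \ref{thm:QL}(1) gives $\delta(h)_\gamma=0$, and it remains to treat $f'$.

Let $P$ be the $\mathbb P^1$-bundle compactifying $M$, without its torus action. Then $Y'=\{A^r=\sigma B^r\}$ is a smooth divisor in $P$, on which $\sA=M$ and $\sB=1$. Its line bundle $N=\sA^r$ has degree function $ra=d+rb$. For every index $(\gamma',b)$, with $d=d(\gamma')$, define a coefficient on $Y'$ by
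\[
\hat h_{\gamma',b}=f'_{\gamma'}\,\frac{y^b}{(1)_b}\,\rho_{d,b},\qquad
\rho_{d,b}=\frac{\prod_{s=d+1}^{d+rb}(1-q^sL^{-1})}{\prod_{j=1}^b(1-q^{d/r+j}M^{-1})},
\]
if $b\in\N$, and by $\hat h_{\gamma',b}=0$ otherwise. We cancel each $1-q^sM^{-1}$ against $1-q^{rs}M^{-r}$, so that $\rho_{d,b}$ is a Laurent polynomial.

We claim that $I^P$ and $\hat h$ come from one series on the pair $(P,Y')$. This means that
\[
\big(I^P_{\gamma',b}\,(N)_{ra}\big)\big|_{Y'}=\hat h_{\gamma',b}\quad(a\ge0),\qquad
I^P_{\gamma',b}=\hat h_{\gamma',b}/(N)_{ra}\quad(a<0).
\]
If $b\notin\N$, all these terms vanish. Let $b\in\N$.

For $d\ge0$ the first identity is a cancellation of factors. For $d<0\le a$ we also need the restriction to $IY'$ of a class $\xi$ pushed forward from $IZ$ to $IY$. If $r\nmid d$, the sector of $Y'$ lies in $Z$, and the restriction is $(1-L^{-1})\xi$. If $r\mid d$, it is the push-forward to $IY'$ of $(1+M^{-1}+\dots+M^{1-r})\xi$. In both cases this is what the factor $s=0$ of $\rho_{d,b}$ supplies.

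If $a<0$, then $d<0$. Both sides of the second identity are then the push-forward from $Z=\{A=\sigma=0\}$ of
\[
g_{\gamma'}\,\frac{y^b}{(1)_b}\prod_{s=d+1}^{-1}(1-q^sL^{-1})\prod_{a<s<0,\ s\equiv a}(1-q^sM^{-1}).
\]
This proves the claim.

By Proposition \ref{prop:P}, $\delta(I^P)$ vanishes at all $(\gamma',b)$ with $\gamma'\le\gamma$. The series $\hat h$ is obtained from $f'$ by Lemma \ref{lem:string}, followed by the modification with datum
\[
(L,d+rb,-,\mu^r),\quad(L,d,+,\mu^r),\quad(M,d/r+b,+,\mu),\quad(M,d/r,-,\mu),\qquad\text{at }\mu=1.
\]
Here $\Theta=1$ and the multiplier is polynomial in $\mu$. By Remark \ref{rmk:spec}, $\delta(\hat h)$ vanishes at all $(\gamma',b)$ with $\gamma'<\gamma$. It also vanishes for $b<0$, because $\hat h$ and the curve classes of $Y'$ are supported on $b\in\N$.

So Theorem \ref{thm:QL}(1) applies to $(P,Y')$ at the index $(\gamma,0)$, where $ra=d(\gamma)\ge0$. It gives $\delta(f')_\gamma=\delta(\hat h)_{\gamma,0}=0$.
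\end{proof}

\subsection{Mirror theorem}

Write $S(\gamma)=S(d(\gamma))$. A \emph{stratified series} is an ordinary series $\cJ=\sum\cJ_\gamma$, except that $\cJ_\gamma$ is a class on $D_{S(\gamma)}$. Put
\[
G_\gamma=\cJ_\gamma\prod_{i:\,d_i\ge0}(L_i)_{d_i}.
\]
The product is invertible, so $G$ and $\cJ$ determine each other. Using Convention \ref{conv} for each $i$, define series on $D_T$ and on $X_{D,\vec r}$ by
\begin{equation}\label{eq:IT}
I_T=\sum_\gamma\frac{G_\gamma|_{D_{T\cup S(\gamma)}}}{\prod_{i\notin T}(L_i)_{d_i}},\qquad
I_{\vec r}=\sum_\gamma\frac{G_\gamma}{\prod_i(M_i)_{d_i/r_i}}\,\one_{-d/r}.
\end{equation}
The second formula is \eqref{eq:I}. For $T=S(\gamma)$, the coefficient of $I_T$ at $\gamma$ is $\cJ_\gamma$.

\begin{thm}\label{thm:strat}
Suppose that $\delta(I_{S(\gamma)})_\gamma=0$ for every $\gamma$. Then $I_T\in\cL_{D_T}$ for every $T$, and $I_{\vec r}\in\cL_{X_{D,\vec r}}$ for every $\vec r$.
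\end{thm}

\begin{proof}
For each $i$ consider three stacks over $\cG$:
\[
Y_{i,0}=\cG,\qquad Y_{i,1}=\{u_i^{r_i}=\sigma_i\},\qquad Y_{i,2}=\{\sigma_i=0\}.
\]
For $s\in\{0,1,2\}^n$, let $Y_s$ be the fibre product of the $Y_{i,s_i}$ over $\cG$. It is an orbifold, because $D$ has simple normal crossings. On $Y_s$ put
\[
I^s=\sum_\gamma\frac{G_\gamma}{\prod_{s_i=0}(L_i)_{d_i}\prod_{s_i=1}(M_i)_{d_i/r_i}}\,\one_{-d/r}.
\]
By transversality, the pull-backs and push-forwards for different $i$ commute. So if we fix the $s_j$ with $j\ne i$, the series with $s_i=0,1,2$ form a triple $f,f',h$ as in Proposition \ref{prop:cover}.

We show by induction on $\gamma$ that $\delta(I^s)_\gamma=0$ for all $s$. Start from the vector with $s_i=2$ for $i\in S(\gamma)$ and $s_i=0$ otherwise. For this vector $I^s=\widetilde{I_{S(\gamma)}}$, so the defect vanishes at $\gamma$ by Lemma \ref{lem:gerbe}. Proposition \ref{prop:cover} lets us change any coordinate from its starting value to either of the other two. Changing one coordinate at a time, we reach every $s$.

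The vector $s=(1,\dots,1)$ gives $I_{\vec r}$. The vectors in $\{0,2\}^n$ give the $I_T$, by Lemma \ref{lem:gerbe}.
\end{proof}

The hypothesis of Theorem \ref{thm:strat} prescribes $[\cJ_\gamma]_-$ in terms of lower coefficients and leaves $[\cJ_\gamma]_+$ free. This leads to the definition promised in the introduction.

\begin{defn}\label{def:pairJ}
Let $(\Gamma,\Lambda)$ be any ground ring for $X$, and let $\bt=(t_d)$ be an input for the pair. Let $\widetilde\Gamma\subset\Gamma\times\Z^n$ be generated by the pairs $(\bar\beta,(D_i\cdot\beta)_i)$, and by the pairs $(\gamma,d)$ with $\gamma\ne0$ and $t_d\ne0$. Put $\widetilde\Lambda_{\gamma,d}=\Lambda_\gamma w^d$, with $\Psi^kw^d=w^{kd}$ and Novikov monomials $Q^\beta\prod_iw_i^{D_i\cdot\beta}$. Define a stratified series over $\widetilde\Lambda$ by $\cJ_{0,0}=1-q$ and
\[
\cJ_{\gamma,d}=(t_d)_\gamma w^d+V_{D_{S(d)}}\big([I_{S(d)}]_+-(1-q)\big)_{\gamma,d}\qquad(\gamma\neq0).
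\]
By \eqref{eq:triang}, the right side involves only lower coefficients of $\cJ$. Finally put $\cJ_d(\bt)=\sum_\gamma\cJ_{\gamma,d}|_{w=1}$.
\end{defn}

The map $\widetilde\Gamma\to\Gamma$ has finite fibres. So the sum \eqref{eq:I} is finite in each degree $\gamma$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The series of Definition \ref{def:pairJ} satisfies the hypothesis of Theorem \ref{thm:strat}. The substitution $w=1$ commutes with the Adams operations, so it preserves cones. This proves (1).

A point of the cone is determined by its Laurent polynomial part, and every input occurs. For $\bt$ supported in the box, the coefficient of $[I_{X_{D,\vec r}}(\bt)]_+$ at $\gamma$ is $\Phi\big(((t_d)_\gamma)_d\big)$ plus a function of lower coefficients of $\bt$. Here
\[
\Phi:\bigoplus_{-r_i^2<d_i\le0}\mathcal P(D_{S(d)})\longrightarrow\mathcal P(X_{D,\vec r}),\qquad
(\xi_d)\longmapsto\sum_d\frac{\xi_d}{\prod_i(M_i)_{d_i/r_i}}\one_{-d/r}.
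\]
So (2) follows by induction on $\gamma$ once $\Phi$ is known to be bijective.

Take the roots one at a time. This factors $\Phi$ into direct sums of maps
\[
\mathcal P(Y)\oplus\bigoplus_{-r^2<d<0}\mathcal P(Z)\longrightarrow\mathcal P(Y_{Z,r}),
\]
where $Y$ is a stratum rooted along the earlier divisors and $Z$ is cut out by the next one. The inertia stack of $Y_{Z,r}$ consists of the root stack of $IY$ along $IZ$, and of $r-1$ copies of the root gerbe over $IZ$. The $K$-group of the gerbe is $\bigoplus_{l=0}^{r-1}K(IZ)M^{-l}$.

Consider the copy of age $k/r$, with $0<k<r$. Its Laurent polynomials form a free $\mathcal P(Z)$-module with basis $1,x,\dots,x^{r-1}$, where $x=q^{-k/r}M^{-1}$. The indices $d=-k-rl$, for $0\le l<r$, contribute the multipliers $\prod_{j=0}^{l-1}(1-q^{-j}x)$. These have degree $l$ in $x$ and invertible leading coefficient. So they also form a basis.

By \cite{IU} and \cite[\S4]{BLS}, the $K$-group of the remaining part is
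\[
K(IY)\oplus\bigoplus_{l=1}^{r-1}\iota_*\big(K(IZ)M^{-l}\big),
\]
with each $\iota_*(\,\cdot\,M^{-l})$ injective. The class $\iota_*(\xi\sum_{l=0}^{r-1}M^{-l})$ is pulled back from $IY$, so we may replace the range of $l$ by $0\le l\le r-2$. The index $d=0$ gives the first summand. The index $d=-r(l+1)$, for $0\le l\le r-2$, gives $\iota_*(\xi\prod_{j=1}^l(1-q^{-j}M^{-1}))$. This is again triangular with invertible diagonal. Hence $\Phi$ is bijective.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nef}]
Take $t_0=t$ and $t_d=0$ for $d\ne0$. By nefness only $d\in\N^n$ occur. So the recursion gives $\cJ=I_\emptyset=J_X(t)$. Theorem \ref{thm:strat} proves the case $l=0$, and puts every $I_T$ on its cone.

Now adjoin a variable $x$ of degree $d(x)=-\vec a$, with $\vec a\in\N^n$. Put $G'_{\gamma,k}=G_\gamma x^k/(1)_k$, restricted to $D_{S(d(\gamma)-k\vec a)}$. The associated series on $D_T$ is
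\[
I'_T=\sum_{\gamma,k}(I_T)_\gamma\frac{x^k}{(1)_k}\prod_{i\notin T}\ \prod_{s=d_i-ka_i+1}^{d_i}(1-q^sL_i^{-1}).
\]
It lies on $\cL_{D_T}$ by Lemma \ref{lem:string} and Remark \ref{rmk:spec}, applied to the entries $(L_i,d_i-ka_i,+,\mu)$ and $(L_i,d_i,-,\mu)$ for $i\notin T$, at $\mu=1$. So Theorem \ref{thm:strat} applies to $G'$. Repeating this for $x_1,\dots,x_l$ gives the stated series.
\end{proof}

\begin{rmk}\label{rmk:coh}
The proof also runs in cohomology. Replace $\sO^\vir$ by the virtual class, $1-q^aN^{-1}$ by $c_1(N)+az$, and $1-(q\LL_0)^{1/m}$ by $(z-\bar\psi_0)/m$. The substitution $q=\LL_i$ becomes $z=-\bar\psi_i$, the roots of unity become $z=0$, and $\Theta$ becomes a ratio of equivariant Euler classes. The gerbes in Lemmas \ref{lem:loc} and \ref{lem:gerbe} have degrees $1/mc$ and $1/m$, which cancel the factor $m$.

Three arguments change. In \eqref{eq:exp}, Grothendieck--Riemann--Roch writes the logarithm of the left side as $\jmath_*\alpha$, and \eqref{eq:Nm} gives $\exp(\jmath_*\alpha)=\Nm((\exp(e\alpha)-1)/e)$. Lemma \ref{lem:string} becomes the string equation. For $\nu>0$, the expression \eqref{eq:rigid} is polynomial in $\lambda$, while its expansion at infinity begins with $\pm\varepsilon$ times a negative power of $\lambda$; so again $\varepsilon=0$. Corollary \ref{cor:nef} then becomes the mirror theorem of \cite{TY}.
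\end{rmk}

\section{Examples and large $\vec r$}

\begin{ex}[A nontrivial character]
Let $D$ be smooth, $r=2$, and work modulo the Novikov variables. Take $t_{-1}=x$ with $\Psi^kx=x^k$, and all other $t_d$ zero. By Lemma \ref{lem:string}, $\cJ_{-k}=(1-q)x^k/(1)_k$. Hence
\[
I_{X_{D,2}}=1-q+x\one_{1/2}+x^2\frac{1-M^{-1}}{1-q^2}+x^3\frac{1-q^{-1/2}M^{-1}}{(1-q^2)(1-q^3)}\one_{1/2}+\cdots .
\]
Let $m_j$ be the dimension of the space of modular forms of weight $j$ for $\mathrm{SL}_2(\Z)$. The $\cK_-$-part of the cubic coefficient is
\[
\sum_{j\ge0}q^{j/2}(m_j-m_{j+1}M^{-1}).
\]
This can be checked directly. For three unordered markings of age $1/2$, the fibre of $\ev$ is $\overline{\mathcal M}_{1,1}$. The line $\LL_0^{1/2}$ is the Hodge bundle $\mathbb E$, and $\sO^\vir=1-\mathbb E M^{-1}$. Finally $\chi(\mathbb E^j)=m_j$ for $j\ge0$.
\end{ex}

\begin{ex}[A divisor that is not nef]\label{ex:K3}
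Let $D$ be a smooth rational curve in a K3 surface $X$. Take $r\ge3$ and $\bt=0$. In the indecomposable class $\beta=[D]$ we have $d=-2$. The one-pointed maps to $X$ of this class form a copy of $D$ with trivial obstruction line, so $J_{X,\beta}(0)=0$.

On the other hand, the coefficient of $Q^\beta$ in $\cJ_{-2}$ is $1/(1-q\omega_D)$. By Theorem \ref{thm:main}, the coefficient of $Q^\beta$ in $J_{X_{D,r}}(0)$ is
\[
\frac{\one_{2/r}}{1-q\omega_D}\ne0 .
\]
By \eqref{eq:triang}, every point of $\cL_{X_{D,r}}$ over the Novikov ring has this $\cK_-$-part in class $\beta$. So no termwise multiple of $J_X(0)$ lies on the cone.
\end{ex}

\begin{rmk}
Fix $d$, and let $r_i>|d_i|$ for all $i$. For $d_i>0$, the $i$-th factor of \eqref{eq:I} is
\[
\prod_{a=1}^{d_i-1}(1-q^aL_i^{-1})\cdot\sum_{j=0}^{r_i-1}\big(q^{d_i/r_i}M_i^{-1}\big)^j .
\]
So the push-forward of the $d$-th term to the coarse space $\bigcap_{d_i\ne0}D_i$ of its sector is the restriction of
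\[
\cJ_d(\bt)\prod_{i:\,d_i>0}\ \prod_{a=1}^{d_i-1}(1-q^aL_i^{-1}).
\]
This does not depend on $\vec r$. It is the $K$-theoretic form of the limiting $I$-function in \cite[\S4]{TY}.
\end{rmk}

\end{document}
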